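# Universality of all cumulants in the support of the three-dimensional random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple random walk makes $t$ steps on the cubic lattice. We consider the observables $M(t)$ that count local patterns in the set of visited sites, such as its volume, its surface area and its Euler index. Van Wijland and Hilhorst found that their covariances factorize to leading order, as $a_Ma_{M'}\,t\log t$. We prove that every joint cumulant of order $k\ge3$ also factorizes: it equals $c_k\,a_{M_1}\cdots a_{M_k}t^{k/2}$, with universal $c_k$ and an error smaller by a power of $t$. We obtain $c_3$ in closed form. The characteristic function of the fluctuations at scale $\sqrt t$, divided by its Gaussian part, tends to a single universal function. This yields Edgeworth expansions to all orders, the exact rate $(\log t)^{-3/2}$ of the approach to the Gaussian law, and exact tail asymptotics. When $a_M>0$, the standardized law of $M(t)$ agrees, up to a power of $t$, with that of the number of visited sites at a rescaled time.

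## 1. Introduction

Let $X_0=0,X_1,X_2,\dots$ be the simple random walk on $\mathbb Z^3$, and let $R_t=\{X_1,\dots,X_t\}$ be its *support*. (Including $X_0$ would only shift $t$ by one.) An *observable* is a sum
$$M(t)=M(R_t),\qquad M(R)=\sum_x f(R-x),$$
where $f(R)$ depends only on the part of $R$ inside a fixed finite window, and $f(\emptyset)=0$. Examples are the number $S(t)$ of visited sites and the number $E(t)$ of bonds between a visited and an unvisited site. We write $\Delta Y=Y-\mathbb EY$.

Van Wijland and Hilhorst [1], following a study of the planar case [2], derived by generating functions that
$$\operatorname{Cov}\big(M(t),M'(t)\big)\simeq a_Ma_{M'}\,t\log t+c_{MM'}\,t. \tag{1.1}$$
The amplitude $a_M$ is linear in $M$ and is recalled in Eq. (2.2). They concluded that at scale $(t\log t)^{1/2}$ all observables are proportional to one random variable.

That variable is Gaussian, by the central limit theorem of Jain and Pruitt for $S(t)$ [3]; see also Le Gall [4]. For $S(t)$ there are in addition an almost sure invariance principle [5] and moderate deviation estimates of logarithmic accuracy [6]. For the inner boundary of the support, Asselah and Schapira [7] proved a variance bound of order $t\log t$.

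The corrections to this Gaussian picture are smaller only by powers of $\log t$, and the first of them, $c_{MM'}t$, depends on the details of the observables. We show that at scale $\sqrt t$ this correction is the only one that is not universal. Throughout, $\delta$ denotes a positive constant.

**(i) Cumulants.** *There are constants $c_3,c_4,\dots$ such that the joint cumulant of any $k\ge3$ observables satisfies*
$$\kappa\big(M_1(t),\dots,M_k(t)\big)=c_k\,a_{M_1}\cdots a_{M_k}\,t^{k/2}+O(t^{k/2-\delta}). \tag{1.2}$$
*The first constant is*
$$c_3=-\frac1{\sqrt\pi}\Big[11+\frac{8\pi^2}3-\frac{16}\pi+4\log3-20\log2+32\operatorname{Li}_2\big(-\tfrac13\big)\Big]=-7.260\ldots \tag{1.3}$$

**(ii) Generating function.** *There is a function $\Psi$, continuous for $\operatorname{Re}z\ge0$, analytic for $\operatorname{Re}z>0$ and positive on $[0,\infty)$, such that every observable with $a_M\ge0$ satisfies*
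$$\mathbb E\,e^{z\Delta M(t)/\sqrt t}=e^{z^2\operatorname{Var}M(t)/2t}\Big[\Psi(a_Mz)+O\big(e^{-(\log t)^{1/9}}\big)\Big] \tag{1.4}$$
*uniformly for bounded imaginary $z$. If $M$ is also subadditive, $M(R\cup R')\le M(R)+M(R')$, then Eq. (1.4) holds uniformly for bounded $z$ with $\operatorname{Re}z\ge0$.*

In the terminology of Ref. [8], this is mod-Gaussian convergence. The case $a_M<0$ is covered by changing $M$ into $-M$. In the next two statements $a_M>0$,
$$\xi_M(t)=\frac{\Delta M(t)}{\sqrt{\operatorname{Var}M(t)}},\qquad \Lambda=\frac{\operatorname{Var}M(t)}{a_M^2t}=\log t+O(1),$$
and $\Phi$ is the standard normal distribution function.

**(iii) Distribution function.** *With $\tau_M=\exp(c_{MM}/a_M^2-c_{SS}/a_S^2)$,*
$$\sup_x\big|\mathbb P(\xi_M(t)\le x)-\mathbb P(\xi_S(\lfloor\tau_Mt\rfloor)\le x)\big|=O(t^{-\delta}). \tag{1.5}$$
*Define $e_j$ by the formal series $\sum_je_jz^j=\exp\sum_{k\ge3}c_kz^k/k!$. For every $k\ge3$, uniformly in $x$,*
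$$\mathbb P(\xi_M(t)\le x)=\Phi(x)+\sum_{j=3}^k(-1)^je_j\Lambda^{-j/2}\Phi^{(j)}(x)+O(\Lambda^{-(k+1)/2}). \tag{1.6}$$
*In particular, the Kolmogorov distance from $\xi_M(t)$ to the normal law is asymptotic to $|c_3|(72\pi)^{-1/2}(\log t)^{-3/2}$.*

**(iv) Tail.** *For every fixed $C$, uniformly in $0\le x\le C\sqrt{\log t}$,*
$$\mathbb P(\xi_M(t)\ge x)=\big(1-\Phi(x)\big)\,\Psi\big(x/\sqrt{\log t}\big)\,(1+o(1)). \tag{1.7}$$

To our knowledge these four statements are new even for $M=S$. Along the way we also prove Eq. (1.1), with error $O(t^{1-\delta})$.

The $c_k$ turn out to be limiting cumulants of the regularized self-intersection local time of Brownian motion. Its variance diverges, and its Gaussian limit was found by Yor [9]. Accordingly, $\Psi$ plays the role of the renormalized partition function of the Edwards model. That model was constructed for real positive coupling by Westwater and by Bolthausen [10]. Reference [11] reviews this work and an earlier treatment of the lattice version.

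The method is to cut the walk into blocks and fix their endpoints. The remaining fluctuations are then Gaussian with a nearly deterministic variance, while the conditional mean depends on $M$ essentially through $a_M$ alone. Section 2 sets the notation and Sec. 3 proves these facts. Section 4 derives (i)–(iv), and Sec. 5 gives examples.

## 2. Observables and cross terms

By inclusion and exclusion, $f(R)=\sum_A\nu_A\mathbf 1\{R\cap A\ne\emptyset\}$, where $A$ runs through the nonempty subsets of the window. Hence
$$M(R)=\sum_A\nu_A\,|R-A|, \tag{2.1}$$
where $R-A=\{x-a:x\in R,\ a\in A\}$. In this formula each $A$ may be translated so as to contain $0$. With $\operatorname{cap}(A)$ the capacity of $A$, we put
$$m[M]=\sum_A\nu_A\operatorname{cap}(A)^2,\qquad a_M=\sigma\,m[M],\qquad \sigma^2=\frac{27}{2\pi^2}. \tag{2.2}$$
The coefficient $m[M]$ is the $m_2[M]$ of Ref. [1].

We need a slightly larger class of functionals. For a finite set $b$ of times, let $M(b)=M(\{X_s:s\in b\})$. For an even probability kernel $w$ on $\mathbb Z^3$, supported in $|y|\le r$, let
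$$Q_w(b)=\sum_{s,u\in b,\ s<u}w(X_u-X_s),\qquad m[Q_w]=-1 .$$
For $w=\delta_0$ this is the number $Q$ of self-intersections.

The letter $H$ stands for a linear combination, with bounded coefficients, of an observable and at most two $Q_w$. We extend $m=m[H]$ and $a=\sigma m$ linearly, and write $H(t)=H(\{1,\dots,t\})$. The *range* $r\ge1$ of $H$ is taken larger than the diameters of the sets $A$, and it may depend on $t$. For an interval $b$, the variable $H(b)$ is a function of the steps made in $b$. It is unchanged when all these steps change sign.

The *cross term* of two disjoint sets of times is
$$I(b,b')=H(b)+H(b')-H(b\cup b').$$
For $|R-A|$ it equals $|(R-A)\cap(R'-A)|$, where $R,R'$ are the two supports. For $Q_w$ it equals $-\sum_{s\in b,u\in b'}w(X_u-X_s)$. Therefore, for disjoint $b,B,b'$,
$$|I(b\cup B,b')-I(b,b')|\le\mathcal J(B,b'):=\sum_{s\in B,\,u\in b'}\bar w(X_u-X_s), \tag{2.3}$$
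where $\bar w\ge0$ is even, has bounded total mass, and vanishes for $|y|>r$. Taking $b=\emptyset$ gives $|I|\le\mathcal J$.

We write $L=\log t$ and $\langle x\rangle=1+|x|$. Time intervals have length at most $4t$. Constants $C,c,\delta$ may change from line to line. They do not depend on $r$ or on the block lengths used below, and those leading to Eq. (1.4) are uniform over bounded $f$ with a fixed window.

The notation $Y=\tilde O(y)$ means that $\|Y\|_p\le(pL)^Cy$ for all $p\ge2$. Such bounds pass to products, to conditional expectations, and to maxima of $t^C$ variables. For martingale differences $d_i$ we use Burkholder's inequality,
$$\Big\|\sum d_i\Big\|_p\le p\,\Big\|\Big(\sum d_i^2\Big)^{1/2}\Big\|_p\le p\Big(\sum\|d_i\|_p^2\Big)^{1/2}. \tag{2.4}$$
An event is *negligible* if its probability is at most $t^Ce^{-L^3}$. If $Y=\tilde O(y)$, Markov's inequality with $p=L^3$ gives $|Y|\le L^Cy$ outside a negligible event.

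Finally we recall some standard estimates [12]. Let $p_s(x)=\mathbb P(X_s=x)$, let $\bar p_s$ be the Gaussian density with the same covariance, and let $G=\sum_sp_s$ and $G_n=\sum_{s<n}p_s$. Then
$$p_s(x)\le Cs^{-3/2}e^{-c|x|^2/s},\qquad p_s(x)=2\bar p_s(x)+O(s^{-5/2}),\qquad G(x)=\frac3{2\pi|x|}+O(|x|^{-3}), \tag{2.5}$$
the second for $x$ of the same parity as $s$. It follows that the first and second differences of $G$ are $O(\langle x\rangle^{-2})$ and $O(\langle x\rangle^{-3})$. Also $G_n(x)\le C\sqrt n\,\langle x\rangle^{-2}$ and $\sum_xG_n(x)^2\le C\sqrt n$.

## 3. Conditional averages of observables

### 3.1 Two independent walks

Seen from their junction, two adjacent time intervals carry independent walks. Call these $X$ and $X'$, with $n$ and $n'$ positions, supports $R,R'$ and local times $l,l'$. Put
$$J(y)=\sum_xl(x+y)l'(x),\qquad \Theta=\sup_y\sum_xl(x)\langle x-y\rangle^{-2},$$
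and define $\Theta'$ likewise.

By Khasminskii's lemma, a nonnegative additive functional whose mean is at most $\alpha$ from every starting point has $p$-th moment at most $p!\,\alpha^p$. Eq. (2.5) gives $\mathbb E\langle X_s-y\rangle^{-2}\le C/(s+1)$, and only $t^C$ points $y$ matter in $\Theta$. Given $X'$, the functional $J(y)$ has $\alpha\le C\sqrt n\,\Theta'$. Hence
$$\Theta=\tilde O(1),\qquad \sup_yJ(y)=\tilde O\big(\sqrt{\min(n,n')}\big). \tag{3.1}$$

If $n,n'\le N$, there is also a bound without logarithms. The mean of $l(x_1)\cdots l(x_p)$ is at most a sum, over the $p!$ orderings, of products of $G_N$. Its $\ell^2$ norm in $(x_1,\dots,x_p)$ is therefore at most $p!\,(\sum G_N^2)^{p/2}$. The Cauchy–Schwarz inequality gives
$$\|J(y)\|_p\le Cp^2\sqrt N. \tag{3.2}$$

Next we replace hitting indicators by local times. Fix a finite set $A\ni0$ and a shift $|y|\le t$. Let $\lambda(x)$ be determined by $X'$, with $0\le\lambda(x)\le\sum_{a\in A}l'(x+a)$. We claim that
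$$\sum_x\lambda(x)\big[\mathbf 1\{x\in R-A\}-\operatorname{cap}(A)\,l(x+y)\big]=\tilde O\big(\langle y\rangle^{1/2}n^{1/4}+\langle y\rangle\big). \tag{3.3}$$

The probability of ever hitting $A$ from $x$ is $h(x)=\sum_ae_A(a)G(x-a)$, where the equilibrium measure $e_A$ has mass $\operatorname{cap}(A)$. Number the positions $X_0,\dots,X_{n-1}$ and let $D_i=\{X_0,\dots,X_i\}-A$. Given $X'$, the process
$$\mathcal M_i=\sum_x\lambda(x)\Big[\mathbf 1_{D_i}(x)+\mathbf 1_{D_i^c}(x)h(X_i-x)-\operatorname{cap}(A)\Big(\sum_{s<i}\mathbf 1\{X_s=x+y\}+G(X_i-x-y)\Big)\Big]$$
is a martingale.

The function $u=h-\operatorname{cap}(A)G(\cdot-y)$ is a combination of translated first differences of $G$, with total weight $O(\langle y\rangle)$. By Eq. (3.1),
$$\sup_{x'}\sum_x\lambda(x)|u(x'-x)|=\tilde O(\langle y\rangle).$$
This bounds $\mathcal M_0$. It also shows that $\mathcal M_{n-1}$ differs from the left side of Eq. (3.3) by $\tilde O(\langle y\rangle)$ and by the term
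$$\sum_{x\in R-A}\lambda(x)h(X_{n-1}-x)\le C\Big(\Theta'\sum_{x\in R-A}\lambda(x)\Big)^{1/2}=\tilde O(n^{1/4}).$$

To bound the increments, let $k(x)=\max_{|e|=1}|u(x+e)-u(x)|+\operatorname{cap}(A)\mathbf 1\{x=y\}$. Then $k(x)\le C\langle x\rangle^{-2}+C\langle x-y\rangle^{-2}$ and $\sum_{|x|\le Ct}k(x)\le C\langle y\rangle L$. Moreover,
$$|\mathcal M_{i+1}-\mathcal M_i|\le q_i:=\sum_x\lambda(x)k(X_i-x)+C\sum_{x\in R-A}\lambda(x)\langle X_i-x\rangle^{-2}.$$
We have $\max q_i\le C\Theta'$ and $\sum q_i\le C(\langle y\rangle L+\Theta)\sup J$. Thus $\sum q_i^2=\tilde O(\langle y\rangle\sqrt n)$, and Eq. (2.4) proves Eq. (3.3).

Apply Eq. (3.3) with $y=0$ and $\lambda=\mathbf 1_{R'-A}$, and then again with the walks exchanged and $\lambda=l$. This gives
$$|(R-A)\cap(R'-A)|=\operatorname{cap}(A)^2J(0)+\tilde O(N^{1/4}).$$
With $A=\{0\}$ and $\lambda=l'$, it gives $J(y)-J(0)=\tilde O(\langle y\rangle^{1/2}N^{1/4})$ for $\langle y\rangle\le\sqrt N$. For larger $y$ this last bound follows from Eq. (3.1). Therefore, for adjacent intervals of lengths at most $N$,
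$$I(b,b')=m[H]\,J(0)+\tilde O(r^{1/2}N^{1/4}). \tag{3.4}$$

### 3.2 Blocks

An *$n$-partition* of an interval $T$ divides it into consecutive blocks $B$ with lengths in $[n,2n)$. Following Le Gall [4], we halve the list of blocks repeatedly, as evenly as possible. This gives
$$H(T)=\sum_BH(B)-\sum_bI_b, \tag{3.5}$$
where $b$ runs through the intervals that get halved and $I_b$ is the cross term of the two halves. Intervals of the $j$-th generation have length of order $2^{-j}|T|$, and their $I_b$ are independent. Applying Eq. (2.4) in each generation, with Eq. (3.2) or Eq. (3.4), we get
$$\Big\|\sum_b\Delta I_b\Big\|_p\le Cp^3\sqrt{|T|}\,\log\frac{2|T|}n, \tag{3.6}$$
$$\sum_b\Delta I_b=\tilde O\big(\sqrt{|T|}\,(r^2/n)^{1/4}\big)\qquad\text{if }m=0. \tag{3.7}$$
The case $n=1$ of Eq. (3.6) shows that $\Delta H(T)=\tilde O(\sqrt{|T|})$.

Now take an $n$-partition $B_1,\dots,B_K$ of $\{1,\dots,t\}$, with $n\ge64r^2$. The *skeleton* $\mathcal G$ consists of the positions at the ends of the blocks. Given $\mathcal G$, the $K$ pieces of the walk are independent. We set
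$$U=\frac{\Delta H(t)}{\sqrt t},\qquad v=\operatorname{Var}U,\qquad \bar U=\mathbb E[U|\mathcal G],\qquad V=\operatorname{Var}(U|\mathcal G),$$
so that $v=\mathbb EV+\operatorname{Var}\bar U$.

### 3.3 The conditional mean

The variables $Y_B=\mathbb E[\Delta H(B)|\mathcal G]$ are independent and centered. To estimate one of them, take an $n'$-partition of $B$ with $n'\le n/4$. Let $B'$ be one of the small blocks, let $\zeta$ be the displacement over $B'$, and let $s=|B|-|B'|\ge n/2$. Then
$$\big\|\mathbb E[\Delta H(B')|\mathcal G]\big\|_1=\sum_x\big|\mathbb E[\Delta H(B')\,p_s(x-\zeta)]\big| .$$
By Eq. (2.5), we may replace $p_s$ by $2\bar p_s$ on the relevant parity class, at a cost $L^C\sqrt{n'}/n$. Since $\Delta H(B')$ is centered and even in the steps, we may then replace $2\bar p_s(x-\zeta)$ by
$$\bar p_s(x-\zeta)+\bar p_s(x+\zeta)-2\bar p_s(x).$$
The $\ell^1$ norm of this second difference is at most $C|\zeta|^2/n$. So each small block contributes at most $L^Cn'^{3/2}/n$.

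It follows that $\sum_{B'}\mathbb E[\Delta H(B')|\mathcal G]$ has first absolute moment at most $L^C\sqrt{n'}$. This sum is also $\tilde O(\sqrt n)$, so its second moment is at most $L^C\sqrt{nn'}$. By Eq. (3.5),
$$\|Y_B\|_2\le L^C(nn')^{1/4}+\Big\|\sum_{b\subset B}\Delta I_b\Big\|_2 .$$

We use this in two ways. If $m=0$, we take $n'=\lceil r\sqrt n\rceil$ and apply Eq. (3.7) both inside and between the blocks. The result is
$$\|\bar U\|_2\le L^C(r^2/n)^{1/8}\qquad(m=0). \tag{3.8}$$
For arbitrary $m$ and $n\ge\sqrt t$, we take $n/n'$ equal to a large power of $L$ and apply Eq. (3.6). The result is
$$\|Y_B\|_2\le C\sqrt n\,\log L. \tag{3.9}$$

### 3.4 The conditional variance

Let $b,b'$ be adjacent intervals made of blocks, with total length $N$. We use the Efron–Stein inequality given $\mathcal G$, comparing $I(b,b')$ with its value when one block is left out. By Eqs. (2.3) and (3.1), each such change is $\tilde O(\sqrt n)$, and their moduli sum to at most $2\mathcal J(b,b')=\tilde O(\sqrt N)$. Hence
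$$\operatorname{Var}\big(I(b,b')\,|\,\mathcal G\big)=\tilde O(\sqrt{nN}). \tag{3.10}$$

Put $V_b=\operatorname{Var}(H(b)|\mathcal G)$, which is $\tilde O(|b|)$. If $b$ has halves $b',b''$, conditional independence and Cauchy–Schwarz give
$$V_b-V_{b'}-V_{b''}=\tilde O(n^{1/4}|b|^{3/4}).$$
This difference depends only on the increments of the skeleton inside $b$. The differences in one generation are therefore independent, and so are the $V_B$. Centering and applying Eq. (2.4), we find
$$V-\mathbb EV=\frac1t\,\tilde O\Big(n\sqrt K+\sum_j2^{j/2}n^{1/4}(2^{-j}t)^{3/4}\Big)=\tilde O(K^{-1/4}). \tag{3.11}$$

### 3.5 Higher conditional cumulants

Write $\Delta H(t)=\sum_j\Delta Z_j$, with
$$Z_j=H(B_j)-I(B_1\cup\dots\cup B_{j-1},B_j).$$
Then $\Delta Z_j=\tilde O(\sqrt n)$. Let $\rho=L^C\sqrt n\ge r$. Outside a negligible event, all $|\Delta Z_j|\le\rho$, and each piece of the walk stays within distance $\rho$ of its endpoint.

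Call two blocks *neighbors* if their endpoints are at distance at most $3\rho$. Outside the negligible event, two blocks that are not neighbors have $\mathcal J=0$. Also, each neighbor of $B_j$ spends time at least $n$ within distance $4\rho$ of the endpoint of $B_j$. Since $\Theta=\tilde O(1)$, no block has more than $D=L^{C'}$ neighbors, again outside a negligible event.

We now modify $\Delta Z_j$ in three steps:

1. Keep only the neighbors of $B_j$ in its cross term, without changing the centering constant.
2. Replace the result by $0$ if its modulus exceeds $\rho$.
3. Replace all terms by $0$ if some block has more than $D$ neighbors.

Let $U^*$ be the sum of the modified terms divided by $\sqrt t$. By Eq. (2.3), $U^*=U$ outside a negligible event. Both are bounded by $t^C$.

Given $\mathcal G$, each modified term is a function of the pieces in the neighboring blocks. These terms therefore have a dependency graph of degree less than $D^2$. Féray, Méliot and Nikeghbali [13, Sec. 9] proved that a sum of $K$ variables bounded by $\alpha$, with a dependency graph of maximal degree $d$, has cumulants
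$$|\kappa_k|\le2^{k-1}k^{k-2}K(d+1)^{k-1}\alpha^k .$$
Consequently, for all $k\ge3$ and every skeleton,
$$|\kappa_k(U^*|\mathcal G)|\le k!\,K\,\big(L^CK^{-1/2}\big)^k . \tag{3.12}$$

## 4. Long time behavior

From now on $H$ is an observable or $\pm Q$. We compare it with a smooth functional that has the same $m$.

Let $\varphi$ be a smooth even probability density supported in the unit ball, and put $\varphi_\epsilon(x)=\epsilon^{-3}\varphi(x/\epsilon)$. Let $W$ be Brownian motion with variance $1/3$ per coordinate, and define
$$\beta_\epsilon=\iint_{0<s<u<1}\varphi_\epsilon(W_u-W_s)\,ds\,du .$$
In Secs. 4.1 and 4.2 we choose
$$\epsilon\asymp t^{-1/10},\qquad r=\epsilon\sqrt t,\qquad n=\lceil t^{9/10}\rceil,\qquad H'=-mQ_w,$$
where $w$ is proportional to $\varphi_r$ on the lattice. Primed quantities refer to $H'$. Since $m[H-H']=0$, Eq. (3.8) gives
$$\|\bar U-\bar U'\|_2\le L^Ct^{-1/80}. \tag{4.1}$$

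The multidimensional Komlós–Major–Tusnády theorem [14] provides a coupling in which $\max_{s\le t}|X_s-\sqrt t\,W_{s/t}|$ exceeds $CL+x$ with probability at most $Ce^{-cx}$. Since $|\nabla\varphi_\epsilon|\le C\epsilon^{-4}$ and $\sum_y\varphi_r(y)=1+O(1/r)$, in this coupling
$$U'=-m\,\Delta\beta_\epsilon+\tilde O(\epsilon^{-4}t^{-1/2})=-m\,\Delta\beta_\epsilon+\tilde O(t^{-1/10}). \tag{4.2}$$

### 4.1 Variances

Keep $w$ fixed and put $d(N)=\operatorname{Var}H(N)-\operatorname{Var}H'(N)$. Split an interval $T$ into two parts of lengths $N_1,N_2\ge n$, with cross term $I$. Then
$$\operatorname{Var}H(T)-\operatorname{Var}H(N_1)-\operatorname{Var}H(N_2)=-2\operatorname{Cov}(H(T),I)-\operatorname{Var}I .$$
By Eq. (3.4), $I-I'=\tilde O(t^{1/2-1/20})$. Hence
$$d(N_1+N_2)-d(N_1)-d(N_2)=-2\operatorname{Cov}\big((H-H')(T),I\big)+O(L^Ct^{1-1/20}).$$

Condition on the skeleton of an $n$-partition that refines the splitting. The mean conditional covariance is bounded by Eq. (3.10), and the covariance of the conditional means by Eq. (3.8). Both are $O(L^Ct^{1-1/80})$.

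Now cut any $N\in[t,3t]$ into pieces of length $N_0=\lceil t^{1-1/160}\rceil$, with a last piece of length in $[N_0,2N_0)$. Adding the pieces one at a time gives
$$d(N)/N=d(N_0)/N_0+O(L^Ct^{-1/160}).$$

Let $u(x)=\operatorname{Var}\beta_\epsilon$ at $\epsilon=e^{-x/2}$. Using Eq. (4.2) at times $t$ and $t'\in[t,3t]$, we obtain
$$v(t')-v(t)=m^2\big[u\big(x+\log(t'/t)\big)-u(x)\big]+O(t^{-\delta}),\qquad |x-L/5|\le2. \tag{4.3}$$
The left side does not depend on $x$. Taking $m\ne0$, we see that $u(x+h)-u(x)$ changes by $O(e^{-\delta x})$ when $x$ changes by at most $1$. This holds for all $h\in[0,1]$, because the numbers $\log(t'/t)$ have spacing at most $1/t$ and $|u'|\le C\epsilon^{-6}\le Ct^{3/5}$.

Hence $u(x+h)-u(x)$ converges as $x\to\infty$, exponentially fast and uniformly in $h$. The limit is continuous and additive in $h$, so it is a constant times $h$. The known asymptotics $\operatorname{Var}S(t)\sim\sigma^2G(0)^{-4}t\log t$ [3, 6] identifies the constant as $\sigma^2$. Summing Eq. (4.3) over successive doublings of $t$ gives
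$$v(t)=a^2L+\text{const}+O(t^{-\delta}),\qquad u(x)=\sigma^2x+O(1). \tag{4.4}$$
By polarization, this is Eq. (1.1) with error $O(t^{1-\delta})$.

### 4.2 Higher cumulants

Here $K\asymp t^{1/10}$. By Eqs. (3.11) and (3.12), each moment of $U$ equals, up to $O(t^{-\delta})$, the same moment of $\bar U$ plus an independent Gaussian of variance $\mathbb EV$. All these moments are bounded by powers of $L$. Hence $\kappa_k(U)=\kappa_k(\bar U)+O(t^{-\delta})$ for $k\ge3$, and likewise for $U'$. Eqs. (4.1) and (4.2) now give
$$\kappa_k(U)=a^k\,\kappa_k(\eta_\epsilon)+O(t^{-\delta}),\qquad \eta_\epsilon=-\Delta\beta_\epsilon/\sigma .$$
The left side does not depend on $\epsilon$, which may be varied by any bounded factor. Taking $a\neq0$, we conclude that
$$c_k=\lim_{\epsilon\to0}\kappa_k(\eta_\epsilon) \tag{4.5}$$
exists and is approached at a power rate. Thus $\kappa_k(U)=c_ka^k+O(t^{-\delta})$, and polarization yields Eq. (1.2).

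The same two equations give, for real $|\theta|\le t^\delta$,
$$\mathbb Ee^{i\theta U}=e^{-\theta^2\mathbb EV/2}\,\mathbb Ee^{i\theta\bar U}+O(t^{-\delta}). \tag{4.6}$$
Since $v,v'=O(L)$, we may multiply by $e^{\theta^2v/2}$ and keep a power error, provided $|\theta|$ is below a small constant $\theta_0$. Using Eqs. (4.1) and (4.2) again,
$$e^{\theta^2v/2}\,\mathbb Ee^{i\theta U}=\Psi_\epsilon(ia\theta)+O(t^{-\delta}),\qquad \Psi_\epsilon(z)=\mathbb E\,e^{z\eta_\epsilon-z^2\operatorname{Var}\eta_\epsilon/2}.$$
As before, $\Psi_\epsilon$ converges at a power rate on a segment of the imaginary axis around $0$. Calling the limit $\Psi$, we have
$$e^{\theta^2v/2}\,\mathbb Ee^{i\theta U}=\Psi(ia\theta)+O(t^{-\delta}),\qquad|\theta|\le\theta_0. \tag{4.7}$$

Finally, $\operatorname{Var}\bar U\le v'+o(1)=a^2L/5+O(1)$, so that $\mathbb EV\ge\frac45a^2L-C$. For $a\neq0$, Eq. (4.6) therefore implies
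$$|\mathbb Ee^{i\theta U}|\le Ct^{-\delta},\qquad\theta_0\le|\theta|\le t^\delta. \tag{4.8}$$

### 4.3 The coefficient $c_3$

By universality we may calculate $c_3$ from $Q$, for which $\kappa_3(Q(t))=-c_3\sigma^3t^{3/2}+o(t^{3/2})$. We use the diagram expansion of polymer perturbation theory [15], in a form that is exact on the lattice.

Let $N_k$ be the number of ways to choose $k$ pairs of times in $\{1,\dots,t\}$, with all $2k$ times distinct, such that the two positions in each pair coincide. With $b_0=G(0)-1$, define the formal series
$$(1+b_0g)^t\sum_k(-g)^k\,\mathbb EN_k=1+A_1(t)g+A_2(t)g^2+A_3(t)g^3+\cdots. \tag{4.9}$$
We evaluate its coefficients in two ways.

*In terms of cumulants.* The sum $\sum(-g)^kN_k$ is a product over sites. Its logarithm is $-gQ+g^2Q_2+g^3Q_3+\cdots$, where $Q_i=\sum_xq_i(l(x))$ and each $q_i$ is a polynomial vanishing at $0$.

Since $\max l\le\Theta$, the cross terms of $Q_i$ are $\tilde O(\sqrt t)$. So $\mathbb EQ_i(t)$ is additive up to $O(t^{2/3})$, which implies that $\mathbb EQ_i(t)/t$ converges. Also $\Delta Q_i=\tilde O(\sqrt t)$, as in Sec. 3.2. Taking the logarithm of Eq. (4.9), and using Eqs. (2.5) and (4.4), we get
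$$\begin{aligned}
A_1&=\sum_{s\ge1}\min(s,t)\,p_s(0)=2\sigma\sqrt{t/\pi}+O(1),\\
A_2&=\sigma^2t\,\big(\tfrac12\log t+c'+o(1)\big),\\
A_3&=A_1A_2-\tfrac13A_1^3+\tfrac16c_3\sigma^3t^{3/2}+o(t^{3/2}),
\end{aligned}$$
for some constant $c'$.

Put $\hat A_k=\sum_tz^tA_k(t)$ with $z=1-\mu^2$, and let $\mu\downarrow0$. For $s>1$, the sequences $t^{s-1}$ and $t^{s-1}\log t$ have generating functions
$$\Gamma(s)\mu^{-2s}\big(1+O(\mu)\big)\qquad\text{and}\qquad\Gamma(s)\mu^{-2s}\big(\log\mu^{-2}+\psi(s)+o(1)\big),$$
where $\psi=\Gamma'/\Gamma$. Since $\psi(\frac52)-\psi(2)=\frac53-2\log2$, it follows that
$$\frac{\mu^5\hat A_3}{\sigma^3}-\frac32\,\frac{\mu^4\hat A_2}{\sigma^2}\longrightarrow\frac54-\frac32\log2-\frac2\pi+\frac{\sqrt\pi}8c_3. \tag{4.10}$$

*In terms of diagrams.* Draw each pair of times as a chord. A configuration is a sequence of pieces joined by single steps. A piece is either an unpaired time, or a set of chords connected through crossings together with everything between its endpoints. The connected sets of one, two and three chords number $1$, $1$ and $4$. The last four are $abcabc$, $abacbc$, $abcacb$ and $abcbac$, and they all give the same spatial sum.

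Let $P(p)=\frac13\sum_i\cos p_i$, and give each time the weight $\rho=z(1+b_0g)$. Let $\zeta(p)$ be the Fourier transform of the weight of a piece. Between consecutive endpoints of a connected set there is an arbitrary sequence of pieces, whose weight $\mathcal D$ has transform $P/(1-\zeta P)$. Thus
$$\sum_k\hat A_kg^k=\frac1{1-\zeta(0)},\qquad \zeta(p)=\rho-g\rho^2\mathcal D(0)+g^2\rho^4\sum_xe^{ip\cdot x}\mathcal D(x)^3+O(g^3). \tag{4.11}$$
At $p=0$ the three-chord term is $-4g^3\rho^6\sum_{x,x'}\mathcal D(x)^2\mathcal D(x'-x)^2\mathcal D(x')$.

At order zero in $g$, $\mathcal D$ equals $D=\sum_{s\ge1}z^{s-1}p_s$. Let $T_j=\int\hat D^j$, the integral being the average over the torus. Let $\mathcal W$ be the three-chord sum formed with $D$. Writing $\zeta=z+g\zeta_1+g^2\zeta_2+g^3\zeta_3+\cdots$, we read off
$$\begin{aligned}
\zeta_1&=b_0z-z^2T_1,\\
\zeta_2(p)&=-2b_0z^2T_1-z^2T_2\zeta_1+z^4\sum_xe^{ip\cdot x}D(x)^3,\\
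\zeta_3(0)&=-z^2T_3\zeta_1^2-z^2\!\int\!\hat D^2\zeta_2+3z^4\zeta_1\sum_xD^2\,(D*D)-4z^6\mathcal W+O(\log\mu^{-1}).
\end{aligned}$$
The remainder collects the terms in which a factor $b_0g$ is taken from $\rho$.

We have $T_1=D(0)$, $T_2=dT_1/dz$ and $T_3=\frac12d^2T_1/dz^2$. So Eq. (2.5) gives
$$T_1=b_0-\sigma\mu+O(\mu^2),\qquad T_2=\frac\sigma{2\mu}+O(1),\qquad T_3\sim\frac\sigma{8\mu^3},\qquad\zeta_1=\sigma\mu+O(\mu^2).$$
It also gives $D(x)\le C\langle x\rangle^{-1}e^{-c\mu|x|}$ and, as $\sqrt6\,\mu|x|\to s>0$,
$$D(x)\sim\sigma\mu\,\frac{e^{-s}}s,\qquad (D*D)(x)\sim\frac\sigma{2\mu}e^{-s}.$$
From $|\hat D|\le C|p|^{-2}$ we get $0\le T_2-(D*D)(x)\le C|x|$. These bounds justify dominated convergence in the following sums, in which a radial $\sum_x$ becomes $\sigma^{-1}\mu^{-3}\int s^2ds$:
$$3\sum_xD^2(D*D)\sim\frac{\sigma^2}{2\mu^2},$$
$$\sum_x(T_2-D*D)D^3\sim\frac{\sigma^3}{2\mu}\int_0^\infty\frac{e^{-3s}-e^{-4s}}s\,ds=\frac{\sigma^3}{2\mu}\log\frac43,$$
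$$\mathcal W\sim\frac{\sigma^3\omega}{2\mu},\qquad\omega=\frac4\pi\int_0^\infty\frac{\arctan^2(q/2)}{1+q^2}\,dq .$$
For $\mathcal W$ we evaluated the limiting integral in Fourier space. There $e^{-s}/s$ and $e^{-2s}/s^2$ become $4\pi/(1+q^2)$ and $4\pi\arctan(q/2)/q$.

To find $\omega$, substitute $q=\tan\phi$ and use the Fourier series
$$\arctan(\tfrac12\tan\phi)=\sum_{j\ge1}(-1)^{j+1}\frac{1-3^{-j}}j\sin2j\phi .$$
Parseval's identity gives
$$\omega=\sum_{j\ge1}\frac{(1-3^{-j})^2}{j^2}=\frac{\pi^2}6+2\operatorname{Li}_2(-\tfrac13).$$

Put $\ell=\zeta_2(0)/\sigma^2=O(\log\mu^{-1})$. Since $\int\hat D^2\zeta_2=T_2\zeta_2(0)-z^4\sum_x(T_2-D*D)D^3$, we obtain
$$\zeta_3(0)=\frac{\sigma^3}\mu\Big[-\frac18-\frac\ell2+\frac12\log\frac43+\frac12-2\omega+o(1)\Big].$$
Expanding $1/(1-\zeta(0))$ then gives
$$\frac{\mu^4\hat A_2}{\sigma^2}=\ell+1+o(1),\qquad \frac{\mu^5\hat A_3}{\sigma^3}=\frac{\mu\,\zeta_3(0)}{\sigma^3}+2\ell+1+o(1).$$
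The divergent quantity $\ell$ cancels from the left side of Eq. (4.10), which tends to $-\frac18+\frac12\log\frac43-2\omega$. Solving for $c_3$ gives Eq. (1.3).

### 4.4 The generating function

Eq. (4.7) is restricted to small $\theta$, because for large $\theta$ the Gaussian factor is smaller than our errors. We remove this restriction by analytic continuation from an a priori bound.

Let $a\ge0$. We now choose $n$ so that $K\asymp L^{C_0}$, with $C_0$ so large that all the factors $L^CK^{-1/4}$ from Sec. 3 are $o(1/L)$. We work in a disc $|z|\le\varrho$ of arbitrary fixed radius. We write $\mathcal B=\exp(C\log^2L)$, where $C$ may depend on $\varrho$ and change from line to line. By Eqs. (3.6) and (3.9), $\operatorname{Var}\bar U\le C\log^2L$.

Write $I_b=I_b^+-I_b^-$. Since $m\ge0$, Eq. (3.4) gives $I_b^-=\tilde O(t^{1/4})$. So there is an event $\Omega\in\mathcal G$, with negligible complement, on which
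$$\big|\mathbb E[U^*|\mathcal G]-\bar U\big|+\big|\operatorname{Var}(U^*|\mathcal G)-\mathbb EV\big|\le\frac1L,$$
$$\max_B|Y_B|\le\frac{\sqrt t}L,\qquad\sum_b\mathbb E[I_b^-|\mathcal G]\le\sqrt t .$$
By Eq. (3.12), the conditional cumulant series of $U^*$ converges in the disc, and its terms of order at least three sum to $o(1)$. Hence the entire function
$$F(z)=e^{-z^2v/2}\,\mathbb E\big[\mathbf 1_\Omega\,e^{zU^*}\big]$$
has the form
$$F(z)=\mathbb E\big[\mathbf 1_\Omega\,e^{z\bar U}h(z)\big],\qquad h(z)=\exp\big(-\tfrac12z^2\operatorname{Var}\bar U+o(1)\big). \tag{4.12}$$
Here $h$ is analytic in $z$, the $o(1)$ is uniform on $\Omega$, and $|h|\le\mathcal B$.

*A priori bounds.* On $\Omega$,
$$\sqrt t\,\bar U\le\sum_BY_B-\mathbb E\Big[\sum_b\Delta I_b^+\,\Big|\,\mathcal G\Big]+\sqrt t .$$
Truncated at $\sqrt t/L$, the $Y_B$ remain independent, and their means are smaller than any power of $1/t$. By Eq. (3.9), the truncated variables satisfy $\mathbb E\exp(\lambda\sum Y_B/\sqrt t)\le\mathcal B$ for bounded real $\lambda$.

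For a variable $Z\ge0$ and $\lambda\ge0$ one has $\mathbb Ee^{-\lambda\Delta Z}\le\exp(\lambda^2\mathbb EZ^2/2)$. We apply this to the independent $I_b^+$ of one generation, using Eq. (3.2). Hölder's inequality over the generations then gives
$$\mathbb E\exp\Big(-\frac\lambda{\sqrt t}\sum_b\Delta I_b^+\Big)\le\exp(C\lambda^2\log^2K),\qquad\lambda\ge0. \tag{4.13}$$
The inequalities of Jensen and Cauchy–Schwarz now yield the first bound in
$$|F(z)|\le\mathcal B\quad(\operatorname{Re}z\ge0),\qquad F(\lambda)\ge\mathcal B^{-1}\quad(0\le\lambda\le\varrho). \tag{4.14}$$
The second follows from Eq. (4.12) and Chebyshev's inequality for $\bar U$.

We also need the lower tail of $\bar U$. Use the exponential bound for $\sum Y_B$, and Eq. (3.6) with $p=2L^{1/7}$ for the cross terms. For large $t$ this gives
$$\mathbb P\big(\Omega,\ \bar U<-\sqrt L\big)\le e^{-L^{1/7}}. \tag{4.15}$$

*Continuation.* Let $F_t^0$ be the function $F$ of the observable $S/a_S$ at time $t$. For $t'\in[t,2t]$ put
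$$g(z)=F(z)-F^0_{t'}(az).$$
On the right half-disc $|g|\le\mathcal B$. On the segment $i[-\theta_0,\theta_0]$, Eq. (4.7) gives $|g|\le Ct^{-\delta}$. Seen from a point with $|z|\le\varrho/2$, this segment has harmonic measure at least $c\operatorname{Re}z$ in the half-disc. The two-constants theorem gives
$$|g(z)|\le\mathcal B\,e^{-cL\operatorname{Re}z}. \tag{4.16}$$
This is at most $\mathcal Be^{-c\sqrt L}$ when $\operatorname{Re}z\ge L^{-1/2}$.

To reach the imaginary axis, insert the indicator of $\bar U\ge-\sqrt L$ in Eq. (4.12) for both functions, and call the new difference $\tilde g$. By Eq. (4.15), $|g-\tilde g|\le\mathcal Be^{-L^{1/7}}$ for $\operatorname{Re}z\ge0$. Moreover, $|\tilde g|\le\mathcal B$ in the larger region $\operatorname{Re}z\ge-2L^{-1/2}$.

Apply Hadamard's three-circle theorem with center $2L^{-1/2}+i\theta$ and radii $L^{-1/2}$, $2L^{-1/2}$, $4L^{-1/2}$. Eq. (4.16) controls the inner circle, so $|\tilde g|\le\mathcal B\exp(-\frac12L^{1/7})$ on the middle disc, which reaches the axis. Altogether,
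$$|g(z)|\le e^{-L^{1/8}}\qquad(\operatorname{Re}z\ge0,\ |z|\le\varrho/4).$$

First take $H=S/a_S$ and sum over doublings of $t$. Then $F_t^0$ converges, uniformly on bounded subsets of the closed half-plane. The limit is continuous there, is analytic in the interior, and extends the $\Psi$ of Eq. (4.7). For general $H$ we then obtain
$$F(z)=\Psi(az)+O\big(e^{-L^{1/9}}\big),\qquad\operatorname{Re}z\ge0. \tag{4.17}$$
The error is eventually smaller than the lower bound in Eq. (4.14). Hence $\Psi>0$ on $[0,\infty)$.

It remains to return from $U^*$ to $U$. For imaginary $z$ this is immediate, since $U=U^*$ and $\Omega$ holds outside a negligible event. If $H$ is subadditive, all $I_b\ge0$, and Eq. (4.13) with $n=1$ gives $\mathbb Ee^{\lambda U}\le e^{C\lambda^2L^2}$ for $\lambda\ge0$. Eq. (4.14) gives $\mathbb E[\mathbf 1_\Omega e^{\lambda U^*}]\le t^C$. By Cauchy–Schwarz, the negligible event contributes at most $e^{CL^2-L^3/2}$ when $\operatorname{Re}z\ge0$. This completes the proof of Eq. (1.4).

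### 4.5 The distribution function

Normalize $a=1$, so that $v=\Lambda$. We first show that, for every $k$,
$$\Psi(i\theta)=\sum_{j\le k}e_j(i\theta)^j+O(|\theta|^{k+1})\qquad(\theta\to0). \tag{4.18}$$
By Eq. (1.2), the Taylor coefficients of the left side of Eq. (4.7), in powers of $i\theta$, are $e_j+O(t^{-\delta})$. Its derivative of order $k+1$ is bounded by a power of $L$ when $\theta^2L\le1$. Choosing $t$ of order $|\theta|^{-(k+1)/\delta}$ gives Eq. (4.18) with error $O(|\theta|^{k+1/2})$. Using this with $k+1$ in place of $k$ gives the stated error.

We now use Esseen's smoothing inequalities [16, Chaps. III and V]. Let $F_1$ be a distribution function, let $F_2$ have bounded variation and the same limits at $\pm\infty$, and let $f_1,f_2$ be their Fourier–Stieltjes transforms. Then
$$\sup|F_1-F_2|\le C\int_{-T}^T\frac{|f_1-f_2|}{|\theta|}\,d\theta+\frac{C\,\mathcal N}T .$$
One may take $\mathcal N=\sup|F_2'|$ if $F_2$ is differentiable, or $\mathcal N=\int_{-T}^T|f_2|$ if $F_2$ is a distribution function.

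By Eqs. (4.7) and (4.8), for $|\theta|\le T=t^\delta$,
$$\mathbb Ee^{i\theta\xi_M(t)}=e^{-\theta^2/2}\,\Psi\big(i\theta/\sqrt\Lambda\big)\,\mathbf 1\{|\theta|\le\theta_0\sqrt\Lambda\}+O(t^{-\delta}).$$
The region $|\theta|\le1/t$ contributes $O(1/t)$ to the smoothing integral, because the first moments are bounded. Elsewhere the error term contributes $O(Lt^{-\delta})$. Inserting Eq. (4.18) yields Eq. (1.6). The Kolmogorov distance follows from $e_3=c_3/6$ and $\max|\Phi'''|=(2\pi)^{-1/2}$.

By Eq. (4.4) and the choice of $\tau_M$, the values of $\Lambda$ for $M(t)$ and for $S(\lfloor\tau_Mt\rfloor)$ differ by $O(t^{-\delta})$. Eqs. (4.7) and (4.8) then show that, after decreasing $\delta$, the two standardized characteristic functions differ by $O(t^{-\delta})$ for $|\theta|\le t^\delta$. The second form of the smoothing inequality gives Eq. (1.5).

### 4.6 The tail

For bounded $x$, Eq. (1.7) follows from Eq. (1.6) and $\Psi(0)=1$. It therefore suffices to treat sequences with $x\to\infty$ and $x\le C\sqrt L$. We keep $a=1$ and put $\lambda=x/\sqrt v$.

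Let $\mathbb E_\lambda$ be the average with normalized weight $\mathbf 1_\Omega e^{\lambda U^*}$, and let $Z=\lambda U^*-x^2$. By the definition of $F$,
$$\mathbb P(\Omega,\,U^*\ge x\sqrt v)=F(\lambda)\,e^{-x^2/2}\,\mathbb E_\lambda\big[e^{-Z}\mathbf 1\{Z\ge0\}\big],$$
$$\mathbb E_\lambda e^{isZ}=e^{-s^2x^2/2}\,\frac{F(\lambda+i\lambda s)}{F(\lambda)} .$$
By Eq. (4.17) and the positivity of $\Psi$, the last ratio is bounded for bounded $s$, and tends to $1$ when $s=O(1/x)$. Fourier inversion gives
$$x\sqrt{2\pi}\;\mathbb E_\lambda\,g(Z)\to\int g$$
for every continuous integrable $g$ whose Fourier transform has compact support.

The function $e^{-y}\mathbf 1\{y\ge0\}$ lies between two such functions whose integrals are arbitrarily close to $1$ [17]. So the limit holds for it too, and the probability above is asymptotic to $\Psi(\lambda)e^{-x^2/2}/(x\sqrt{2\pi})$. This is at least $t^{-C}$, so negligible events do not affect it. Since $\lambda-x/\sqrt L\to0$, we have proved Eq. (1.7).

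## 5. Examples

### 5.1 Number of sites and surface area

Write $G_0=G(0)=1.5164\ldots$ A site has capacity $1/G_0$, and a pair of neighboring sites has capacity $1/(G_0-\frac12)$. As in Ref. [1], this gives
$$a_S=\sigma G_0^{-2}\approx0.509,\qquad a_E=6\sigma\big[(G_0-\tfrac12)^{-2}-G_0^{-2}\big]\approx3.74 .$$
Both $S$ and $E$ are subadditive, so all our results apply to them, including Eq. (1.4) in the half-plane. For instance,
$$\kappa_3(S(t))\sim c_3\sigma^3G_0^{-6}\,t^{3/2}\approx-0.955\,t^{3/2}.$$
Both observables have skewness asymptotic to $c_3(\log t)^{-3/2}$. Each exceeds its mean with probability
$$\frac12+\frac{|c_3|}{\sqrt{72\pi}}(\log t)^{-3/2}+O\big((\log t)^{-2}\big).$$

### 5.2 Inner boundary

Let $f(R)$ indicate that $0\in R$ and that some neighbor of $0$ is not in $R$. Then $M(t)$ is the size of the boundary studied in Ref. [7]. We check that its amplitude is positive.

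Let $R,R'$ be the supports of two independent infinite walks, started from the normalized equilibrium measure of the window $A_0$. Each hits a subset $A\subset A_0$ with probability $\operatorname{cap}(A)/\operatorname{cap}(A_0)$. So Eq. (2.2) can be written
$$m[M]=\operatorname{cap}(A_0)^2\;\mathbb E\big[f(R)+f(R')-f(R\cup R')\big].$$
For this $f$ the bracket is nonnegative for all sets, so $M$ is subadditive. It is at least $1$ when $f(R)=f(R')=1$, which has positive probability. Hence $a_M>0$, and all of (i)–(iv) apply.

### 5.3 Euler index and cavities

The Euler index $\chi(t)$ of the surface of the support and the number $C_1(t)$ of one-site cavities are observables [1]. So Eq. (1.2) holds for them, as does Eq. (1.4) on the imaginary axis.

Reference [1] reports the numerical values $m[\chi]=0.212$ and $m[C_1]=-7.10\times10^{-3}$. With these signs, (iii) and (iv) apply to $\chi$ and to $-C_1$. To leading order, $\chi$ then has the same skewness as $S$, and $C_1$ has the opposite one.

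### 5.4 Correlations

For any observable $M$, the combination $N=M-(a_M/a_S)S$ has $a_N=0$. By Eq. (1.2), every joint cumulant of order $k\ge3$ that contains $N$ is $O(t^{k/2-\delta})$.

Applying Eq. (1.4) to linear combinations of $S/\sqrt L$ and $N$ shows that $\xi_S(t)$ and $\Delta N(t)/\sqrt t$ converge jointly to independent Gaussians, with variances $1$ and $c_{NN}$.

## 6. Discussion

The factorization (1.1) concerns the logarithmic part of the variance, to which all time scales between $1$ and $t$ contribute equally. In the higher cumulants the short time scales are suppressed by a power. The leading term comes from self-encounters of the walk on the scale of $t$ itself, and these involve an observable only through $a_M$. For this reason, changing the observable alters the standardized law only through the constant $\tau_M$, up to power corrections.

Several questions remain open. For $k\ge4$ we know $c_k$ only through the limit (4.5). We have not optimized $\delta$ or the error in Eq. (1.4). The tail formula covers the side on which the walk intersects itself less than usual, and our bounds do not control the Laplace transform on the other side. For observables that are not subadditive, we control the Laplace transform only after removing a negligible event, as in Eq. (4.17). It would be interesting to know for which of them this removal is needed.
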